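\documentclass[preprint,prb]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\cC}{{\cal C}}
\begin{document}
\title{On the exact long-time form of the energy distribution function for
hopping in an exponential band tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The energy relaxation of localized carriers in an exponential density of states
is studied for hops with bounded energy transfer. So far this problem has been
treated in effective-medium approximation, which predicts a Gaussian soliton.
We determine the long-time limit of the microscopic rate equation without
approximation. In any dimension, for any bound on the energy transfer, and at
any nonzero temperature below the tail temperature, the energy distribution
function converges with all its moments to a rigidly moving profile. The profile
is the Boltzmann distribution on the infinite cluster of a gradient percolation
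problem, and is not Gaussian. Its variance splits exactly into a thermal and a
dispersive part. In contrast to the effective-medium formulas, the thermal part
does not decay with time, and the dispersive part saturates at low temperatures,
at a value which we calculate. For small energy transfer the packet sits where
the percolation correlation length along the energy axis equals the thermal
energy.
\end{abstract}
\maketitle
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Carriers which are excited into the band tail of a disordered solid lose their
energy very slowly. The deeper they sink, the farther apart are the sites to
which they can hop, and the rates involved soon cover many orders of magnitude.
The position and the width of the resulting packet in energy space are
accessible to time resolved luminescence. Their calculation is difficult,
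because it requires a configuration average for a system which never becomes
stationary.

Most theories avoid this average by working with typical rates. The
multiple-trapping model\cite{Tiedje} yields a packet which sinks as
$-kT\ln t$. For downward tunneling the effective rate analysis\cite{Monroe} and
related arguments\cite{SFB} yield a displacement proportional to $\ln\ln t$.
These theories allow an arbitrary amount of energy to be exchanged in one hop.

The case in which the energy transfer is bounded by an energy $\omega$ was
studied in effective-medium approximation, first at zero temperature\cite{BBBS}
and then, by Bleibaum, B\"ottger and Bryksin,\cite{BBB} for $kT\gg\omega$. For
a density of states proportional to $\exp(d\epsilon/\Delta)$ in $d$ dimensions,
Ref.~[\onlinecite{BBB}] finds a Gaussian packet with variance
\begin{equation}\label{EMA}
\sigma^2_{EMA}=\frac{kT\Delta}{\rho_c}+\frac{\Delta\omega^2}{6d\,kT},
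\end{equation}
where the dimensionless hopping length $\rho_c$ grows as $\ln t$. The first term
is attributed to thermal diffusion and the second to the dispersion of the
transport coefficients. The derivation also uses a quasi-elastic expansion and
the WKB method, and is confined to states above the transport energy,
$\rho_c\ll\Delta/kT$. Since the first term decays, its authors conjectured that
energy diffusion can be ignored for deep states too, so that the packet ends up
as a soliton whose width is given by the second term. To our knowledge this is
still the most detailed description of the problem, and even the existence of
the soliton has not been established for the rate equation itself.

For stationary transport the alternative to effective-medium theory is
percolation theory,\cite{AHL} which has by now been put on a rigorous
footing.\cite{Faggionato} Those results concern the conductivity and the
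diffusion constant close to equilibrium. It is also a familiar idea in the theory
of broken ergodicity that a system equilibrates within the part of its state
space which it can reach in the available time, and that this part may be a
percolation cluster.\cite{Palmer} For a finite cluster this is elementary. The
cluster which matters here is infinite, it changes with time, and the carriers
start at an ever increasing distance from the energies at which they are found.

Below we show that this idea nevertheless leads to the exact long-time solution.
We prove that the soliton exists and identify its shape. From the shape we obtain
the thermal and the dispersive regime of the width. We also show that the
conjectured extension of Eq.~(\ref{EMA}) to deep states fails even where the
quasi-elastic conditions are met. The proofs are given in the appendices.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
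\section{The model}
We use the model of Ref.~[\onlinecite{BBB}]. The occupation $n_m$ of the site
with position $\bm R_m$ and energy $\epsilon_m$ obeys
\begin{equation}\label{M1}
\frac{dn_m}{dt}=\sum_n[n_nW_{nm}-n_mW_{mn}],
\end{equation}
where
\begin{equation}\label{M2}
W_{nm}=\nu\exp[-2\alpha|\bm R_n-\bm R_m|-\beta\max(\epsilon_m-\epsilon_n,0)]
\end{equation}
for $|\epsilon_n-\epsilon_m|\le\omega$, and $W_{nm}=0$ otherwise. Here
$\beta=1/kT$, $\alpha^{-1}$ is the localization length, and $\nu$ is the attempt
frequency. The sites form a Poisson process in position-energy space with density
\begin{equation}\label{M3}
N(\epsilon)=N_0\exp(d\epsilon/\Delta),\qquad\epsilon\le0 .
\end{equation}
The upper edge at $\epsilon=0$ keeps the number of sites per volume finite. It
does not affect the limiting profile. We allow any $d\ge1$ and any $\omega>0$,
and assume
\begin{equation}\label{M4}
0<kT<kT_0\equiv\Delta/d .
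\end{equation}
In this range $N(\epsilon)e^{-\beta\epsilon}$ cannot be normalized, so there is
no equilibrium for the carriers to reach.

Initially $n_m\propto f_0(\epsilon_m)/N(\epsilon_m)$, where $f_0$ is any bounded
probability density on an interval $[-E_0,0]$. The energy distribution function
$F(\epsilon,t)$ is the configuration average of
$\sum_mn_m(t)\delta(\epsilon-\epsilon_m)$ per volume, normalized to unity. Its
mean is $\langle\epsilon\rangle(t)$ and its variance is $\sigma^2(t)$.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy distribution function}
Let $V_d$ be the volume of the unit ball, and put
\begin{equation}\label{S1}
\rho=\ln\nu t,\qquad\rho_0=\frac{2\alpha}{(V_d\omega N_0)^{1/d}},\qquad
\epsilon_t=-\Delta\ln\frac{\rho}{\rho_0}.
\end{equation}
At the energy $\epsilon_t$ the hopping length $\rho_c$ of
Ref.~[\onlinecite{BBB}] equals $\rho$. For a given time $t$ we introduce
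\begin{equation}\label{S2}
\bm r=\frac{2\alpha\bm R}{\rho},\qquad x=\frac{\epsilon-\epsilon_t}{\omega},
\qquad g=\frac{d\omega}{\Delta},\qquad b=\beta\omega .
\end{equation}
Condition (\ref{M4}) reads $b>g$. In the space $(\bm r,x)$ the sites have the
density $e^{gx}/V_d$, which is independent of time. The band edge lies at
$x=h=(d/g)\ln(\rho/\rho_0)$ and recedes to infinity. We continue the Poisson
process to $x>h$ by fictitious sites, to and from which all rates vanish.

We join two sites, real or fictitious, by a bond if
\begin{equation}\label{S3}
r_{nm}\equiv|\bm r_n-\bm r_m|\le1\quad\text{and}\quad|x_n-x_m|\le1 .
\end{equation}
This is a gradient percolation problem\cite{Sapoval} in $d+1$ dimensions.
Exactly one cluster $\cC$ contains, over every bounded spatial region, all sites
of sufficiently high energy (Appendix~\ref{AA}). Let $\theta(x)$ be the
probability that a site at height $x$ belongs to $\cC$. This function depends on
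$d$ and $g$ only. It rises monotonically from 0 to 1 and approaches both limits
faster than exponentially.

Our main result is the following. \emph{For the model (\ref{M1})--(\ref{M4}) and
every $j\ge0$,}
\begin{equation}\label{R1}
\lim_{t\to\infty}\int dx\,(1+|x|^j)\,
\bigl|\omega F(\epsilon_t+\omega x,t)-\Phi(x)\bigr|=0,
\end{equation}
\emph{where}
\begin{equation}\label{R2}
\Phi(x)=\frac{e^{-(b-g)x}\,\theta(x)}{Z(b)},\qquad
Z(b)=\int dx\,e^{-(b-g)x}\theta(x).
\end{equation}
The proof, given in Appendix~\ref{AB}, applies to the individual occupations.
Apart from a vanishing fraction of the carriers, $n_m$ is proportional to
$e^{-\beta\epsilon_m}$ on $\cC$, with a single chemical potential, and is zero
off $\cC$.

The mechanism is simple. The product $tW_{nm}$ contains the factor
$e^{\rho(1-r_{nm})}$, so that hops with $r_{nm}<1$ become very frequent and hops
with $r_{nm}>1$ very rare. The activation factor between the packet and the band
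edge is only $e^{bh}=(\rho/\rho_0)^{\beta\Delta}$, a power of $\rho$. It
therefore cannot prevent equilibration on $\cC$.

According to Eq.~(\ref{R1}) the packet becomes a soliton, which follows
$\epsilon_t$ and has no memory of $f_0$. From now on
$\delta\epsilon=\lim[\langle\epsilon\rangle(t)-\epsilon_t]$ and
$\sigma^2=\lim\sigma^2(t)$ denote the limiting values. They are
\begin{equation}\label{R3}
\delta\epsilon=-\omega\frac{\partial\ln Z}{\partial b},\qquad
\sigma^2=\omega^2\frac{\partial^2\ln Z}{\partial b^2}
=kT^2\frac{\partial\,\delta\epsilon}{\partial T}.
\end{equation}
Thus the equilibrium relation between energy fluctuations and specific heat
holds, although the packet never comes to rest. In particular, a warmer packet
lags behind a colder one. Since $\theta$ is independent of temperature, the
profile at one temperature determines the profile at all others.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
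\section{The thermal and the dispersive regime}
Let $\cC_\ell$ be the cluster which is obtained if the first condition in
Eq.~(\ref{S3}) is replaced by $r_{nm}\le\ell$. A change of the unit of length is
equivalent to a shift of $x$. A site at height $x$ therefore belongs to
$\cC_\ell$ with probability
\begin{equation}\label{W1}
\theta_\ell(x)=\theta\bigl(x+(d/g)\ln\ell\bigr).
\end{equation}
Hence $\theta$ is the cumulative distribution of $y=(d/g)\ln\ell_*$, where
$\ell_*$ is the bond length at which a site at $x=0$ joins the cluster. It is the
length of the hardest hop on the best path to the shallow states.

With $s=b-g$ we can write Eq.~(\ref{R2}) as
\begin{equation}\label{W2}
\Phi(x)=\int_{y\le x}s\,e^{-s(x-y)}\,dG(y),\qquad
dG(y)=\frac{e^{-sy}\,d\theta(y)}{sZ}.
\end{equation}
This is the convolution of an exponential distribution with the probability
distribution $G$. The variances add, and we obtain exactly
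\begin{equation}\label{W3}
\sigma^2=\sigma^2_{therm}+\sigma^2_{disp},\qquad
\sigma^2_{therm}=\frac{(kT)^2}{(1-T/T_0)^2},\qquad
\sigma^2_{disp}=\Delta^2\,{\rm Var}_G(\ln\ell_*).
\end{equation}
Equation (\ref{W3}) replaces Eq.~(\ref{EMA}) at long times. Its thermal part does
not vanish. For $T\ll T_0$ it equals $(kT)^2$, the value which the first term of
Eq.~(\ref{EMA}) has at the transport energy. The high-energy wing of the packet
is exponential at every temperature.

For $T\to T_0$ the thermal part diverges, whereas $\sigma^2_{disp}$ tends to a
finite limit, because $dG\to d\theta$. Here the packet is governed by thermal
activation. On the scale of its width it becomes a one-sided exponential.

At low temperatures the packet lies far below $\epsilon_t$, on rare chains of
sites which hang down from the dense part of $\cC$. There $\theta$ obeys an
asymptotically linear integral equation, and the moments can be calculated
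(Appendix~\ref{AC}). For $\omega\le\Delta/d$ we find
\begin{equation}\label{W4}
\limsup_{T\to0}\Bigl|\sigma^2-\frac{\omega\Delta}{d}\Bigr|
\le80\Bigl(\frac{\Delta}{d}\Bigr)^2e^{-2\pi^2/g},
\end{equation}
\begin{equation}\label{W5}
\limsup_{T\to0}\Bigl|\delta\epsilon+\frac{\Delta}{d}
(\beta\omega-\ln\beta\omega)-\frac{\omega}{2}\Bigr|
\le13\,\frac{\Delta}{d}\,e^{-2\pi^2/g}.
\end{equation}
The right hand side of Eq.~(\ref{W4}) is less than
$3\times10^{-7}\,\omega\Delta/d$. Thus the width is purely dispersive in this
regime, and the variance saturates at $\omega\Delta/d$ instead of growing as
$1/T$. The limit $T\to0$ is taken after $t\to\infty$, so these formulas do not
refer to the strictly zero-temperature problem of Ref.~[\onlinecite{BBBS}].

Both regimes therefore persist at arbitrarily long times. By continuity the two
parts of the variance are equal at some temperature $T_c<T_0$. It depends only on
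$d$, $\omega$ and $\Delta$, whereas the characteristic temperature which follows
from Eq.~(\ref{EMA}) grows without bound as the packet sinks.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy relaxation for small energy transfer}
We now turn to $\omega\ll\Delta$, the case for which the effective-medium theory
was designed. Consider the bonds (\ref{S3}) for sites of uniform density
$\lambda/V_d$, and let $\lambda_c$ be the percolation threshold. Connections
along the energy axis decay as $e^{-\gamma(\lambda)|x|}$, so that
$\xi=\omega/\gamma$ is a correlation length with the dimension of an energy. The
precise definition is given in Appendix~\ref{AD}. Let
\begin{equation}\label{Q1}
\lambda_*(b)=\inf\{\lambda:\gamma(\lambda)\le b\}
\end{equation}
be the density at which $\xi$ reaches $kT$. We prove there that, for $g\to0$ at
fixed $b$,
\begin{equation}\label{Q2}
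\frac{d}{\Delta}\,\delta\epsilon\to\ln\lambda_*(b),\qquad
\frac{d}{\omega\Delta}\int_{b_1}^{b_2}\sigma^2\,db\to
\ln\frac{\lambda_*(b_1)}{\lambda_*(b_2)}.
\end{equation}
This holds for all positive $b$, $b_1$, $b_2$ outside an at most countable set.
The packet thus sits where the gain in Boltzmann weight is balanced by the loss
of connectivity. A similar balance controls field-induced trapping on random
networks.\cite{Barma} Averaged over any interval of $b$ on which $\lambda_*$
changes, the variance is of order $\omega\Delta$, and exceeds its thermal part by
a factor of order $\Delta/\omega$.

Equation (\ref{Q2}) shows what the second term of Eq.~(\ref{EMA}) would require
at long times, namely $\ln\lambda_*={\rm const}-b^2/12$. This corresponds to a
correlation length which diverges with the mean-field exponent $1/2$. Suppose
instead that $\xi\propto(\lambda_c-\lambda)^{-\zeta}$, with the usual exponent
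$\zeta$ of percolation in $d+1$ dimensions. This scaling law is generally
accepted but unproved, and is used only in this paragraph. For small $b$ it
gives, in the averaged sense of Eq.~(\ref{Q2}),
\begin{equation}\label{Q3}
\sigma^2\propto\omega\Delta\,(\beta\omega)^{1/\zeta-1}.
\end{equation}
The known estimates\cite{Stauffer} $\zeta\approx0.88$ for $d=2$ and
$\zeta\approx0.68$ for $d=3$ yield the exponents $0.14$ and $0.47$, in place of
the exponent 1 of Eq.~(\ref{EMA}). Extrapolating Eq.~(\ref{Q3}) to the point where
it equals $(kT)^2$ gives the estimate
$kT_c\sim\omega(\Delta/\omega)^{\zeta/(1+\zeta)}$, which is the width of the
percolation front.\cite{Sapoval}

The conjecture of Ref.~[\onlinecite{BBB}] was made under the quasi-elastic
conditions $\beta\omega\ll1$ and $\omega\rho/\Delta\ll1$. The second of these is
eventually violated when $t\to\infty$ at fixed $\omega$, so the conjecture needs
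a separate test. Let $d\ge2$, and let $\omega\to0$ and $t\to\infty$ with
$\rho=g^{-3/4}$, all other parameters being fixed. Then both conditions hold, and
the states are deep, since $kT\rho/\Delta\to\infty$. The effective-medium packet
has the center $\bar\epsilon=\epsilon_t+o(\Delta)$ and a width
$O(g^{3/8}\Delta)$. It puts almost all carriers within $g^{1/4}\Delta$ of
$\bar\epsilon$. For the solution of the rate equation, however, we show at the end
of Appendix~\ref{AB} that
\begin{equation}\label{Q4}
\int_{|\epsilon-\bar\epsilon|\le g^{1/4}\Delta}F(\epsilon,t)\,d\epsilon\to0 .
\end{equation}
Hence Eq.~(\ref{EMA}), with or without its first term, does not extend to deep
states.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
The soliton-like motion predicted in Ref.~[\onlinecite{BBB}] is an exact property
of the rate equation for all $0<T<T_0$, and requires neither $\beta\omega$ nor
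$\omega/\Delta$ to be small. The soliton differs from the predicted one, however.
Deep in the tail the carriers are in thermal equilibrium on the sites which they
can reach, and the packet moves only because this set grows. Thermal activation
fixes the high-energy wing of the packet, and the connectivity of the sites fixes
the low-energy wing. The variance is thermal near $T_0$ and saturates at
$\omega\Delta/d$ at low temperatures. The latter value offers a way to measure
$\omega$, and Eq.~(\ref{R3}) offers a test without adjustable parameters.

We have not determined the rate at which the limit (\ref{R1}) is approached. This
matters for experiments, since the large parameter is only $\ln\nu t$. Our
results do not concern the constant density of states, and they do not contradict
the effective-medium description of the transient above the transport energy. The
bound on the energy transfer is essential, for without it deep sites are reached
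directly from shallow ones.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Properties of the cluster}\label{AA}
We use three standard properties of Poisson processes.\cite{Last} The average of
a sum over sites, or over pairs of distinct sites, equals the integral over their
density of the average with these sites added to the configuration (Mecke
formula). Events which are favored by adding sites are positively correlated
(Harris inequality). Finally, our process is ergodic under spatial translations.

A \emph{cell} is the product of a spatial cube of diameter $1/4$ and volume $v$
with an $x$ interval of length $1/2$. Cells over the same cube form a
\emph{column}. Sites in the same cell or in touching cells are joined by a bond
with $r_{nm}\le1/2$. A cell with lower face at $x$ is empty with probability at
most $\exp(-c_0e^{gx})$, where $c_0=v/2V_d$. A column which starts at $a\ge0$
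thus contains an empty cell with probability at most
\begin{equation}\label{A1}
\sum_{j\ge0}\exp[-c_0e^{ga}(1+gj/2)]
\le\Bigl(1+\frac{2}{c_0g}\Bigr)\exp(-c_0e^{ga}).
\end{equation}
Almost surely, therefore, all sufficiently high cells of each column in a tiling
are nonempty. The high cells of neighboring columns are joined, which proves the
existence and uniqueness of $\cC$. A site at the foot of a column without empty
cells belongs to $\cC$. Hence $\theta>0$ everywhere, and $1-\theta(a)$ is bounded
by Eq.~(\ref{A1}). Since $\cC_\ell$ grows with $\ell$, Eq.~(\ref{W1}) shows that
$\theta$ is nondecreasing.

Add a site at height $x$, and let $X$ be the number of its neighbors which
belonged to $\cC$ before it was added. Then $\theta(x)={\rm Prob}(X\ge1)$, and by
the Mecke formula
\begin{equation}\label{A2}
\langle X\rangle=\bar\theta(x)\equiv\int_{x-1}^{x+1}dy\,e^{gy}\theta(y).
\end{equation}
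The mean number of all neighbors is $\kappa(g)e^{gx}$, where
$\kappa(u)=2\sinh u/u$. If two added sites both belong to $\cC$, at least one of
them does so without the help of the other. The Mecke formula for pairs therefore
gives $\langle X(X-1)\rangle\le2\kappa(g)e^{gx}\bar\theta(x)$. The indicator of
$X\ge1$ lies between $X-X(X-1)/2$ and $X$, so that
\begin{equation}\label{A3}
[1-\kappa(g)e^{gx}]\,\bar\theta(x)\le\theta(x)\le\bar\theta(x).
\end{equation}
In particular $\theta(x)\le2e^{g(x+1)}\theta(x+1)$. Iteration yields, for every
$B>0$,
\begin{equation}\label{A4}
\theta(x)\le e^{B(x-x_B)},\qquad x_B=-1-(B+\ln2)/g .
\end{equation}
Thus $Z(b)$ is finite for all $b>g$.
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculation of the long-time limit}\label{AB}
\subsection{Notation}
We use the standard description of the environment as seen from the
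particle.\cite{Kipnis} The letter $K$ denotes constants which are independent of
$t$. Put $\pi_n=e^{-bx_n}$. The conductances $c_{nm}=\pi_ntW_{nm}$ are symmetric.
They equal
\begin{equation}\label{B1}
c_{nm}=\exp[\rho(1-r_{nm})-b\max(x_n,x_m)]
\end{equation}
if $|x_n-x_m|\le1$ and $x_n,x_m\le h$, and vanish otherwise.

A \emph{field} $u$ assigns a number $u_n$ to each site of each configuration, in
a way which is invariant under spatial translations. We define
\begin{equation}\label{B2}
\mu(u)=\frac{1}{|Q|}\Bigl\langle\sum_{\bm r_n\in Q}\pi_nu_n\Bigr\rangle,
\end{equation}
which is independent of the spatial cube $Q$. We write $(u,u')=\mu(uu')$,
$\|u\|_p^p=\mu(|u|^p)$, and $\mu(A)=\mu(1_A)$ for a set $A$ of sites with
indicator $1_A$. By the Mecke formula the sites in $dx$ have the weight
$e^{-sx}dx/V_d$, and those of $\cC$ have the weight $e^{-sx}\theta(x)dx/V_d$. In
particular $\mu(\cC)=Z/V_d<\infty$. In averages of double sums, translation
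invariance allows us to move the restriction to $Q$ from one index to the other.

Let $P_{nm}(\tau)$ be the Green function of Eq.~(\ref{M1}) for the time $\tau t$,
and let $(P_\tau u)_n=\sum_mP_{nm}(\tau)u_m$ and $P=P_1$. The real sites have a
finite spatial density, so that almost surely $\sum_mW_{nm}r_{nm}$ grows at most
logarithmically with $|\bm r_n|$. This excludes an escape to infinity in finite
time, and $\sum_mP_{nm}=1$. Together with $\pi_nP_{nm}=\pi_mP_{mn}$, this shows
that $P_\tau$ is a self-adjoint semigroup, conserves $\mu(u)$, and is a
contraction for $p=1,2,\infty$.

For $\psi=P\varphi$ we have
\begin{equation}\label{B3}
D(\psi)\equiv\frac{1}{2|Q|}\Bigl\langle\sum_{\bm r_n\in Q}\sum_m
c_{nm}(\psi_n-\psi_m)^2\Bigr\rangle\le\|\varphi\|_2^2 .
\end{equation}
Indeed, if $c_{nm}$ is replaced by $\pi_nP_{nm}(\tau)/\tau$, then $D(\psi)$
becomes $(\psi,(1-P_\tau)\psi)/\tau$. By the spectral theorem this is at most
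$\|\varphi\|_2^2\sup_{z\ge0}ze^{-2z}$. Fatou's lemma for $\tau\to0$ gives
Eq.~(\ref{B3}).

The normalized initial occupations are
$p_n=V_d\,\omega f_0(\epsilon_n)e^{-gx_n}$. Put $u^0_n=p_n/\pi_n$, so that
$\mu(u^0)=1$ and $\|u^0\|_\infty\le Ke^{sh}$. The occupations at time $t$ are
$\pi_n(Pu^0)_n$, and the fraction of the carriers in a set $A$ is
$F_t(A)=(u^0,P1_A)$. The sum $S^0=|Q|^{-1}\sum_{\bm r_n\in Q}p_n$ has mean 1 and
\begin{equation}\label{B4}
{\rm Var}\,S^0\le\frac{V_d\,\omega\sup f_0}{|Q|}\,e^{dE_0/\Delta}
\Bigl(\frac{\rho_0}{\rho}\Bigr)^d\to0 .
\end{equation}
With $u^\infty=1_\cC/\mu(\cC)$ we first prove
\begin{equation}\label{B5}
\|Pu^0-u^\infty\|_1\to0,
\end{equation}
which implies Eq.~(\ref{R1}) for $j=0$.

\subsection{Escape from the cluster}
Let $\ell\ge1$. The weights $\pi_n$ are stationary. The weight which starts in
$\cC_\ell$ and is outside of it at time $t$ is therefore at most the stationary
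number of hops out of $\cC_\ell$. This number is the average per volume of
$\sum c_{nm}$ over $n\in\cC_\ell$, $m\notin\cC_\ell$. Such pairs contribute only
if $r_{nm}>\ell$. If $n$ and $m$ are added at the heights $x$ and $y$, the event
$n\in\cC_\ell$, $m\notin\cC_\ell$ implies that $n$ is in the cluster without $m$,
and that $m$ is outside of it without $n$. Hence
\begin{eqnarray}
(1_{\cC_\ell},P(1-1_{\cC_\ell}))&\le&\frac{1}{V_d^2}
\int_{r>\ell}d\bm r\,e^{\rho(1-r)}\nonumber\\
&&\times\iint_{|x-y|\le1}dx\,dy\,e^{g(x+y)-bx}
\min[\theta_\ell(x),1-\theta_\ell(y)].\nonumber
\end{eqnarray}
The double integral converges by Eqs.~(\ref{A1}) and (\ref{A4}), and is
proportional to $\ell^{\beta\Delta-2d}$ by Eq.~(\ref{W1}). For $\rho\ge1$ we
obtain
\begin{equation}\label{B6}
(1_{\cC_\ell},P(1-1_{\cC_\ell}))\le
K\rho^{-1}\ell^{\beta\Delta}e^{-\rho(\ell-1)} .
\end{equation}
For $\ell=1$ the left hand side equals $\frac12\|P1_\cC-1_\cC\|_1$. Therefore
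\begin{equation}\label{B7}
\|Pu^\infty-u^\infty\|_1\le K/\rho .
\end{equation}

\subsection{Equilibration on the cluster}
Let $|\varphi|\le1_\cC$ and $\psi=P\varphi$. Then $|\psi|\le1$ and
$D(\psi)\le\mu(\cC)$. We show that $(u^0-u^\infty,\psi)\to0$ uniformly in
$\varphi$.

Fix $\eta>0$. By the ergodic theorem we can choose a cube $Q$, made up of bases
of columns, such that $S^\infty=|Q|^{-1}\sum_{\bm r_n\in Q}\pi_nu_n^\infty$
satisfies $\langle|S^\infty-1|\rangle\le\eta$. Below any given height there are
only finitely many sites over $Q$, and almost surely no bond has $r_{nm}=1$. We
can therefore choose $L$, and then $L'$ and $0<\delta<1/2$, all independent of
$t$, such that the following event has probability at least $1-\eta$:
\begin{enumerate}
\item[(i)] No cell over $Q$ above the height $L$ is empty.
\item[(ii)] Each site of $\cC$ over $Q$ below $L$ is joined to one of these cells
by at most $L'$ bonds, all with $r_{nm}\le1-\delta$.
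\end{enumerate}
On this event, and for large $t$, the initially occupied sites over $Q$ belong to
$\cC$. Moreover, any two real sites of $\cC$ over $Q$ are joined by a path of at
most $Kh$ bonds between real sites. The path stays within the distance $L'$ of
$Q$, and its conductances are at least $e^{\delta\rho-bh}$.

On this event let $\Omega$ be the largest difference of $\psi$ between two such
sites, and let $\psi_*$ be the value at one of them. Otherwise put $\Omega=2$ and
$\psi_*=0$. The Cauchy-Schwarz inequality along the path gives
\begin{equation}\label{B8}
\langle\Omega\rangle\le2\eta+\bigl[Kh\,e^{bh-\delta\rho}D(\psi)\bigr]^{1/2}
=2\eta+o(1),
\end{equation}
because $h=O(\ln\rho)$. We insert $\psi_n=\psi_*+(\psi_n-\psi_*)$ into
Eq.~(\ref{B2}). The fictitious sites carry only the part $O(e^{-sh})$ of
$u^\infty$. Using Eq.~(\ref{B4}) and $\Omega\le2$ we find
\[
|(u^0-u^\infty,\psi)|\le\langle|S^0-S^\infty|\rangle
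+\langle(S^0+S^\infty)\Omega\rangle+o(1)\le7\eta+o(1).
\]
Since $\eta$ and $\varphi$ are arbitrary, $\|1_\cC P(u^0-u^\infty)\|_1\to0$. By
Eq.~(\ref{B7}) also $\|1_\cC Pu^0-u^\infty\|_1\to0$. Both $Pu^0$ and $u^\infty$
are nonnegative and normalized, so the weight of $Pu^0$ off $\cC$ tends to zero.
This proves Eq.~(\ref{B5}).

\subsection{Convergence of the moments}
Let $A$ be a set of sites with $\mu(A)<\infty$, and let $\psi=P1_A$. Then
$0\le\psi\le1$, and both $\|\psi\|_2^2$ and $D(\psi)$ are at most $\mu(A)$. Take
for $Q$ the base of one column, and let $t$ be so large that
$\langle(S^0)^2\rangle\le2$. Then $F_t(A)^2\le2\langle\psi_{max}^2\rangle$, where
the maximum refers to the initially occupied sites of the column.

Let $0\le a\le h-E_0/\omega-1/b-1$. If there is an empty cell above $a$, we use
$\psi_{max}\le1$ and Eq.~(\ref{A1}). Otherwise let $m$ be the site with the
smallest $\psi$ in the lowest $J=\lceil2/b\rceil$ cells above $a$. It satisfies
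\[
\psi_m^2\le J^{-1}e^{b(a+J/2)}\sum_{\bm r_n\in Q}\pi_n\psi_n^2 .
\]
Every initially occupied site of the column is joined to $m$ within the column by
at most $2h+1$ bonds, with conductances at least $e^{\rho/2-bh}$. We apply the
Cauchy-Schwarz inequality along this path and average, with the result
\begin{equation}\label{B9}
F_t(A)^2\le K\Bigl[g^{-1}\exp(-c_0e^{ga})
+\bigl(b\,e^{ba}+h\,e^{bh-\rho/2}\bigr)\mu(A)\Bigr].
\end{equation}
Here $K$ depends only on $d$ and on upper bounds for $b$ and $g$. For fixed
parameters and large $t$ it follows that
\begin{equation}\label{B10}
F_t(A)^2\le K\bigl[\exp(-c_0e^{ga})+e^{ba}\mu(A)\bigr]
\end{equation}
for all $a\ge0$. For $a$ above the range just considered this is a consequence of
$F_t(A)\le\|u^0\|_\infty\mu(A)$.

Let $y\ge0$. For $A=\{x>y\}$ we have $\mu(A)\propto e^{-sy}$. The choice
$a=sy/2b$ shows that $F_t(A)$ decays exponentially in $y$, uniformly in $t$.

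For the lower wing put $\ell=2e^{gy/2d}$ and $A=\{x<-y\}\cap\cC_\ell$. By
Eqs.~(\ref{W1}) and (\ref{A4}), $\mu(A)$ decays faster than any exponential of
$y$. The choice $a=y$ shows that $F_t(A)$ does so too. By Eq.~(\ref{B6}), the
fraction of the carriers outside $\cC_\ell$ is at most
\[
\mu\bigl(u^0(1-1_{\cC_\ell})\bigr)
+K\|u^0\|_\infty\ell^{\beta\Delta}e^{-\rho(\ell-1)}
\le1-\theta(y/2)+K(\rho\ell)^{\beta\Delta}e^{-\rho\ell/2}.
\]
The last term is at most $Ke^{-\ell/4}$. Thus both wings are bounded by
$Ke^{-cy}$, with $c>0$ independent of $t$. Together with Eq.~(\ref{B5}) this
proves Eq.~(\ref{R1}) for every $j$.

\subsection{The quasi-elastic range}
In the limit considered in Eq.~(\ref{Q4}), the ratio $b/g$ is fixed and
$\rho/\rho_0\propto g^{1/d-3/4}\to\infty$. Hence Eq.~(\ref{B4}) still holds, and
$gh$ grows in proportion to $\ln(1/g)$. The choice $c_0e^{ga}=2\ln(1/g)$ is
therefore admissible in Eq.~(\ref{B9}). The factor $he^{bh-\rho/2}$ vanishes
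faster than any power of $g$. The sites in the energy interval of Eq.~(\ref{Q4})
have the weight $\mu(A)=O(g^{-3/4})$. Consequently
\[
F_t(A)^2\le K\bigl[g+g^{1/4}(\ln1/g)^{\beta\Delta/d}\bigr]\to0,
\]
which is Eq.~(\ref{Q4}).
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculation of the moments at low temperatures}\label{AC}
We multiply Eq.~(\ref{A3}) by $e^{-bx}$ and integrate. For $b>2g$ this gives
\begin{equation}\label{C1}
\kappa(b)Z(b)-\kappa(g)\kappa(b-g)Z(b-g)\le Z(b+g)\le\kappa(b)Z(b).
\end{equation}
The function $\ln Z$ is convex. It grows faster than linearly, because $\theta$
is positive everywhere. Thus $Z(b-g)/Z(b)\to0$, and
\begin{equation}\label{C2}
Z(b+g)/Z(b)=\kappa(b)[1+o(1)],\qquad b\to\infty .
\end{equation}
Such recursions fix the solution only up to a periodic factor, as is known from
related difference-differential equations.\cite{Bruijn} Here positivity forces
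this factor to be almost constant.

Put $y=x+(b-\ln b)/g$ and
\[
M_b(u)=\int dx\,\Phi(x)e^{-uy}=\frac{Z(b+u)}{Z(b)}\,e^{-u(b-\ln b)/g}.
\]
By Eq.~(\ref{C2}), $M_b(u+g)/M_b(u)\to e^u$ for real $u$. Since $M_b(0)=1$, the
values at each multiple of $g$ stay bounded. By convexity and by
$|M_b(u+iw)|\le M_b(u)$, the analytic functions $M_b$ stay bounded on every
compact set of the complex plane. Every sequence $b\to\infty$ therefore has a
subsequence along which $M_b$ and its derivatives converge to those of an entire
function $M$. It obeys $M(0)=1$, $M(u+g)=e^uM(u)$, and $|M(u+iw)|\le M(u)$. Hence
\begin{equation}\label{C3}
M(u)=e^{u^2/2g-u/2}\,q(u),\qquad q(u)=\sum_jq_je^{2\pi iju/g},
\end{equation}
with $|q(u+iw)|\le e^{w^2/2g}q(u)$. Shifting the contour in the Fourier integral
for $q_j$ to $w=-2\pi j$ gives $|q_j|\le q_0e^{-2\pi^2j^2/g}$. For $g\le1$
summation over $j$ yields
\[
|(\ln q)'(0)|\le13\,g^{-1}e^{-2\pi^2/g},\qquad
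|(\ln q)''(0)|\le80\,g^{-2}e^{-2\pi^2/g}.
\]
Along the subsequence the mean of $y$ tends to $1/2-(\ln q)'(0)$ and its variance
to $1/g+(\ln q)''(0)$. With $\omega/g=\Delta/d$ this proves Eqs.~(\ref{W4}) and
(\ref{W5}).
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculation of the moments for small energy transfer}\label{AD}
The homogeneous problem is a Boolean model of aligned cylinders. We need two
known facts about it. For $\lambda<\lambda_c$ the radius of the cluster of an
added site has an exponentially decaying tail.\cite{Ziesche} For
$\lambda>\lambda_c$ the infinite cluster is unique.\cite{Chebunin}

The correlation length is constructed as on a lattice.\cite{Grimmett} Let
$\chi(\bm r,x)$ be the probability that two cells, displaced by $(\bm r,x)$,
contain sites of a common cluster. All sites of one cell are joined, so the
Harris inequality gives $\chi(z+z')\ge\chi(z)\chi(z')$ for any two displacements.
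Hence
\[
\gamma(\lambda)=\lim_{x\to\infty}\frac{-\ln\chi(\bm0,x)}{x}
=\inf_{x>0}\frac{-\ln\chi(\bm0,x)}{x}
\]
exists. By reflection symmetry $\chi(\bm r,x)^2\le\chi(\bm0,2x)$, so that
\begin{equation}\label{D1}
\chi(\bm r,x)\le e^{-\gamma x}.
\end{equation}
The function $\gamma$ is finite and nonincreasing. Counting paths gives
$\gamma\ge-\ln2\lambda$. For $\lambda>\lambda_c$, uniqueness and the Harris
inequality keep $\chi$ away from zero, and $\gamma=0$. We claim that
\begin{equation}\label{D2}
\lim_{g\to0}g\ln\theta(y/g)=-I(y),\qquad I(y)=\int_y^\infty dy'\,\gamma(e^{y'}).
\end{equation}
For both bounds we take $y=y_0<\dots<y_J$ and consider the layers
$y_i<gx<y_{i+1}$, in which $\lambda$ lies between $e^{y_i}$ and $e^{y_{i+1}}$.

For the lower bound fix $\eta>0$. By Eq.~(\ref{A1}) and the independence of the
cells, we can take $y_J$ so large that the column above $y_J/g$ has no empty cell
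with probability at least $e^{-\eta/g}$. For each layer choose a length $l$ and a
bounded box, such that at $\lambda=e^{y_i}$ two cells displaced by $(\bm0,l)$ are
connected within the box with probability at least
$\exp[-(\gamma(e^{y_i})+\eta)l]$. Chain the translates of this event by multiples
of $l$, as far as their boxes fit into the layer. The remaining gaps have bounded
length, and can be closed by nonempty cells with a probability bounded away from
zero. Together these events connect the site to $\cC$. The Harris inequality gives
\[
\liminf_{g\to0}g\ln\theta(y/g)\ge-\eta-\sum_i[\gamma(e^{y_i})+\eta](y_{i+1}-y_i).
\]

The upper bound is trivial for $y\ge\ln\lambda_c$. Otherwise take
$y_J<\ln\lambda_c$. A site of $\cC$ has a path which rises above $y_J/g$. Until it
does so, the path lies in a subcritical region. It therefore stays within the
distance $g^{-2}$ of its origin, except with probability $O(e^{-c/g^2})$. If it
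stays there, it crosses each layer by means of sites of that layer, between one
of $O(g^{-4d})$ pairs of cells. Crossings of different layers are independent, and
Eq.~(\ref{D1}) gives
\[
\limsup_{g\to0}g\ln\theta(y/g)\le-\sum_i\gamma(e^{y_{i+1}})(y_{i+1}-y_i).
\]
Since $\gamma$ is monotonic, refining the partitions, with $\eta\to0$ in the
first bound and $y_J\to\ln\lambda_c$ in the second, proves Eq.~(\ref{D2}).

The convergence is locally uniform, because $\theta$ is monotonic and $I$ is
continuous. Large positive $y$ are controlled by $\theta\le1$, and large negative
$y$ by Eq.~(\ref{A4}) with $B=b+1$. Laplace's method therefore gives
\begin{equation}\label{D3}
\lim_{g\to0}g\ln Z(b)=-\min_y[by+I(y)].
\end{equation}
The function $by+I(y)$ is convex and has the slope $b-\gamma(e^y)$. Its only
minimum is at $y=\ln\lambda_*(b)$, unless $\gamma=b$ on a whole interval, which
can happen for at most countably many $b$. For all other $b$ the right hand side
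of Eq.~(\ref{D3}) has the derivative $-\ln\lambda_*(b)$. The functions $g\ln Z$
are convex in $b$, so their derivatives converge at these points. With
Eq.~(\ref{R3}) this proves both statements of Eq.~(\ref{Q2}).
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
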